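\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Continuous images of supercompact spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Supercompact space, hereditarily supercompact space, scattered space, countable tightness, small diagonal, hereditary normality}

\begin{document}

\begin{abstract}
Let $X$ be a continuous image of a supercompact space. We prove in ZFC that $|X|=c(X)$ if $X$ is infinite and scattered; that $X$ is Fr\'echet--Urysohn and has points of countable character if it is countably tight; that $X$ is metrizable if it has a small diagonal; and that $X$ maps onto $[0,1]^{\w_1}$ if it carries a non-separable Radon measure. In particular, separable scattered supercompact spaces are countable, which solves a problem of Banakh, Koszto\l owicz and Turek. We also prove that a separable hereditarily supercompact space is bisequential and that its closed $G_\delta$-subsets are separable. If such a space is hereditarily normal, then it is perfectly normal and hereditarily separable. This solves a second problem of the same authors for hereditarily normal spaces.
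\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{supercompact} if it has a subbase such that every cover by subbasic sets has a subcover with at most two members. It is \emph{hereditarily supercompact} if all its closed subspaces are supercompact. We call a continuous image of a supercompact space a \emph{supercompact image}. Supercompact images need not be supercompact \cite{MvM}. They include all dyadic compacta, all metrizable compacta \cite{SS} and all monotonically normal compacta \cite{BNTT}, \cite{Rudin}, and they are closed under products.

Three kinds of restrictions on a supercompact image $X$ are closest to the present work. Bell \cite{Bell} bounded the density of the complement of a dense open set (Theorem~\ref{bell} below). Van Mill and Mills \cite{vMM} proved that a separable $X$ is first countable if its hyperspace of finite sets is countably tight. Continuing \cite{vDvM} and \cite{Yang}, Yang and Sun \cite{YS} showed that every non-$P$-point of $X$ is the limit of a non-trivial sequence, although not necessarily of one taken from a prescribed set.

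Banakh, Koszto\l owicz and Turek \cite{BKT} asked two questions about separable hereditarily supercompact spaces. Are they hereditarily separable \cite[Problem 2.5]{BKT}? Are the scattered ones metrizable \cite[Problem 2.14]{BKT}? They answered the first question positively under $\w_1<\mathfrak p$. Under MA$+\neg$CH they showed that these spaces are also hereditarily Lindel\"of, which answers the second. In ZFC they settled the scattered case under an extra hypothesis on the height or on the hyperspace of finite sets.

We work in ZFC throughout. Corollary~\ref{scat} solves the second problem with no hereditary assumption: an infinite scattered supercompact image has no more points than isolated points. For general compacta this fails, as thin-tall spaces show \cite{JW}.

Next we answer three classical questions about compact spaces within the class of supercompact images.
\begin{itemize}
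\item \emph{The Moore--Mr\'owka problem.} Countably tight compacta are sequential under PFA \cite{Balogh}, while under $\diamondsuit$ an infinite one may contain no non-trivial convergent sequence \cite{Fed}. Countably tight supercompact images are Fr\'echet--Urysohn and have many points of countable character (Theorems~\ref{frechet} and \ref{points}).
\item \emph{Hu\v sek's problem.} Compacta with a small diagonal are metrizable under CH \cite{Husek}, \cite{JS} and under PFA \cite{DP}. For supercompact images no extra axiom is needed (Theorem~\ref{diagonal}).
\item \emph{Haydon's problem for $\w_1$.} A compactum carrying a non-separable Radon measure maps onto $[0,1]^{\w_1}$ under MA$(\w_1)$ \cite{Fremlin}, but need not do so under CH \cite{Haydon}. A supercompact image always does (Theorem~\ref{measure}).
\end{itemize}

In the last three sections we build products inside separable supercompact images. It follows that separable hereditarily supercompact spaces are bisequential, and that the hereditarily normal ones are hereditarily Lindel\"of and hereditarily separable (Theorem~\ref{main}). This extends the known result for monotonically normal compacta \cite{Ost}, which motivated the first problem. Without hereditary normality we do not settle that problem; see Problem~\ref{open}.

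\section{Convex sets and nearest points}

All spaces are Hausdorff and all maps are continuous. A family of sets is \emph{linked} if any two of its members meet, and \emph{binary} if each of its finite linked subfamilies has a common point. A family $\K$ of closed subsets of a compact space is a \emph{closed $k$-network} if for every closed set $F$ and open set $U\supseteq F$ some finite union of members of $\K$ lies between $F$ and $U$. A compact space is supercompact if and only if it has a binary closed $k$-network \cite[Theorem 2.2]{BKT}.

Whenever $X$ is a supercompact image, we fix a supercompact space $Z$, a surjection $f\colon Z\to X$ and a binary closed $k$-network $\K$ in $Z$. A subset of $Z$ is \emph{convex} if it is $Z$ or the intersection of a subfamily of $\K$. We write $I(x,y)$ for the smallest convex set containing $x$ and $y$. By compactness we have:
\begin{itemize}
\item[(C1)] every linked family of convex sets has a common point;
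\item[(C2)] if $F\subseteq X$ is closed and $U$ is a neighborhood of $F$, then $f^{-1}(F)$ is covered by finitely many convex sets $K$ with $f(K)\subseteq U$.
\end{itemize}
Shrinking an open cover of $X$ and applying (C2), we can also cover $Z$ by finitely many convex sets, each mapped into a member of that cover.

The following device is standard in this subject; compare \cite{vDvM}, \cite{vMM}, \cite{Yang}.

\begin{lemma}\label{near}
Let $\mathcal C$ be a binary family of closed subsets of a compact space, $C\in\mathcal C$ a non-empty set and $z$ a point. There is a point $p(z,C)\in C$ which belongs to every $K\in\mathcal C$ that contains $z$ and meets $C$.
\end{lemma}

\begin{proof}
These sets $K$, together with $C$, form a linked family.
\end{proof}

Unless stated otherwise, $p(z,C)$ refers to the family of convex sets.

\begin{lemma}\label{piece}
If $Q\subseteq Z$, $z\in\cl Q$ and $U$ is a neighborhood of $f(z)$, then there is a convex set $C$ with $f(C)\subseteq U$ and $z\in\cl(C\cap Q)$.
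\end{lemma}

\begin{proof}
Apply (C2) to a small closed neighborhood of $f(z)$. The resulting finitely many convex sets cover a neighborhood of $z$, so one of them is as required.
\end{proof}

We shall use Bell's theorem in the form recorded in \cite[Theorem 2.3]{BKT}.

\begin{theorem}[Bell \cite{Bell}]\label{bell}
If $U$ is a dense open subset of a supercompact image $X$, then $d(X\setminus U)\le nw(U)$.
\end{theorem}

\section{The cardinality of scattered supercompact images}

\begin{theorem}\label{local}
Let $U$ be an open subset of a supercompact image $X$ and $\kappa$ an infinite cardinal. If $d(U)\le\kappa$ and all compact subsets of $U$ have weight at most $\kappa$, then $U$ is the union of at most $\kappa$ compact sets. Consequently, $w(U)\le\kappa$.
\end{theorem}

\begin{proof}
Choose $Q\subseteq Z$ such that $|Q|\le\kappa$ and $f(Q)$ is a dense subset of $U$. Let $N$ be the union of those sets $f(I(q,r))$, $q,r\in Q$, which are contained in $U$. Then $N$ has a network $\mathcal B$ of size at most $\kappa$. We may assume that $\mathcal B$ contains $\emptyset$ and is closed under finite unions. For $q\in Q$ and $B\in\mathcal B$ put
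$$T(q,B)=\{r\in Q: f(I(q,r))\subseteq U\setminus B\}.$$
It suffices to find, for each $x\in U$, a pair $(q,B)$ with $x\in\cl f(T(q,B))\subseteq U$.

Take $z\in\cl Q$ with $f(z)=x$. By Lemma~\ref{piece} there is a convex set $C$ with $f(C)\subseteq U$ and $z\in\cl(C\cap Q)$. Fix $q\in C\cap Q$. Choose an open set $W\supseteq X\setminus U$ whose closure misses $f(C)$. Cover $f^{-1}(\cl W)$ by non-empty convex sets $V_1,\dots,V_n$ whose images miss $f(C)$. The finite set
$$R=N\cap\{f(p(q,V_i)):i\le n\}$$
misses $f(C)$, so some $B\in\mathcal B$ contains $R$ and misses $f(C)$.

If $r\in C\cap Q$, then $I(q,r)\subseteq C$ and so $r\in T(q,B)$. Hence $x\in\cl f(T(q,B))$. Suppose now that some $r\in T(q,B)$ lies in some $V_i$. Then $p(q,V_i)\in I(q,r)$, so $f(p(q,V_i))$ belongs to $N\setminus B$. This contradicts $R\subseteq B$. Therefore $f(T(q,B))$ misses $W$, and its closure lies in $U$.

Finally, $nw(U)\le\kappa$, and weight equals network weight in locally compact spaces.
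\end{proof}

\begin{corollary}\label{scat}
Every infinite scattered supercompact image $X$ satisfies $|X|=c(X)$. In particular, every separable scattered supercompact space is countable and metrizable.
\end{corollary}

\begin{proof}
The isolated points are dense in $X$, and their number is $\kappa=c(X)$. Let $U$ be the union of all open sets of cardinality at most $\kappa$. Then $d(U)\le\kappa$, and compact subsets of $U$ have cardinality, hence weight, at most $\kappa$. By Theorem~\ref{local}, $|U|\le\kappa$. An isolated point of $X\setminus U$ would have a neighborhood of cardinality at most $\kappa$ and so would lie in $U$. Hence $X=U$.
\end{proof}

\begin{corollary}
If a separable, locally compact, locally metrizable space has a compactification which is a supercompact image, then it is second countable.\qed
\end{corollary}

\section{Supercompact images of countable tightness}

A space is \emph{bisequential} if every ultrafilter converging to a point $x$ contains a decreasing sequence of sets such that each neighborhood of $x$ contains one of them. Bisequential spaces are Fr\'echet--Urysohn.

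\begin{theorem}\label{frechet}
In a countably tight supercompact image $X$ the closure of every countable set is bisequential. Consequently, $X$ is Fr\'echet--Urysohn.
\end{theorem}

\begin{proof}
Let $Q\subseteq Z$ be countable and $Y=\cl f(Q)=f(\cl Q)$. Let $\U$ be an ultrafilter on $Y$ converging to $x$. Lift $\U$ to an ultrafilter $\mathcal W$ on $\cl Q$, and let $\V$ consist of the convex sets $V$ with $V\cap\cl Q\in\mathcal W$. By (C2), every neighborhood of $x$ contains $f(V)$ for some $V\in\V$. So for each $q\in Q$ the point $x$ is in the closure of $\{f(p(q,V)):V\in\V\}$. By countable tightness there are $V_0,V_1,\ldots\in\V$ such that
\begin{equation}\label{tight}
x\in\cl\{f(p(q,V_n)):n\in\w\}\quad\text{for all }q\in Q.
\end{equation}
The compact sets $Y_n=f(V_0\cap\dots\cap V_n\cap\cl Q)$ decrease and belong to $\U$. It remains to show that their intersection is $\{x\}$.

Otherwise some $z\in\cl Q\cap\bigcap_nV_n$ has $f(z)\ne x$. Lemma~\ref{piece} gives a convex set $C\ni z$ which contains a point $q\in Q$ and satisfies $x\notin f(C)$. Since $C$ meets each $V_n$, it contains each $p(q,V_n)$. As $f(C)$ is closed, this contradicts \eqref{tight}.
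\end{proof}

A sequence $(x_\alpha)_{\alpha<\w_1}$ is \emph{free} if for each $\beta$ the sets $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures. We need two results of Arhangel'ski\u\i\ \cite{Arh}. First, a compact space is countably tight if and only if it has no free $\w_1$-sequence. Second, a non-empty countably tight compact space has a non-empty closed $G_\delta$-subset lying in the closure of a countable set.

\begin{theorem}\label{points}
Every non-empty closed subspace $Y$ of a countably tight supercompact image $X$ has a point of countable character in $Y$.
\end{theorem}

\begin{proof}
Suppose that no point of $Y$ is a $G_\delta$-set in $Y$. Choose a countable $Q\subseteq Z$ and a non-empty closed $G_\delta$-subset $H_0$ of $Y$ with $H_0\subseteq f(\cl Q)$. Put $V_0=Z$. For $\alpha<\w_1$ we construct decreasing convex sets $V_\alpha$, decreasing non-empty closed $G_\delta$-subsets $H_\alpha$ of $Y$ and points $z_\alpha\in V_\alpha\cap\cl Q$ such that
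$$H_\alpha\subseteq f(V_\alpha\cap\cl Q)\quad\text{and}\quad f(z_\alpha)\notin f(V_{\alpha+1}).$$

At limit stages we take intersections, and compactness preserves the inclusion. Given $V_\alpha$ and $H_\alpha$, pick distinct $a,b\in H_\alpha$. Cover $Z$ by finitely many convex sets $K$ such that each $f(K)$ omits $a$ or $b$. For one of them, the closed set $f(K\cap V_\alpha\cap\cl Q)$ contains a non-empty relatively open subset of $H_\alpha$, and hence a non-empty closed $G_\delta$-subset $H_{\alpha+1}$ of $H_\alpha$. Put $V_{\alpha+1}=K\cap V_\alpha$ and choose $z_\alpha\in V_\alpha\cap\cl Q$ over the omitted point.

By Lemma~\ref{piece} there are convex sets $C_\alpha\ni z_\alpha$ meeting $Q$ with $f(C_\alpha)\cap f(V_{\alpha+1})=\emptyset$. Some $q\in Q$ lies in $C_\alpha$ for all $\alpha$ in an uncountable set $S$. Put $y_\alpha=p(q,V_{\alpha+1})$, and let $\alpha,\beta\in S$. If $\alpha<\beta$, then $z_\beta\in C_\beta\cap V_{\alpha+1}$, so $y_\alpha\in C_\beta$. If $\alpha\ge\beta$, then $y_\alpha\in V_{\beta+1}$. Thus $(f(y_\alpha))_{\alpha\in S}$ is a free sequence in $X$, a contradiction.
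\end{proof}

\section{Small diagonals and non-separable measures}

A space $X$ has a \emph{small diagonal} if every uncountable subset of $X^2$ missing the diagonal has an uncountable subset whose closure misses the diagonal. For compact $X$ this has the following consequence (see \cite{DH}): given pairs $a_\alpha\ne b_\alpha$, $\alpha<\w_1$, there is an uncountable $S\subseteq\w_1$ such that $\{a_\alpha:\alpha\in S\}$ and $\{b_\alpha:\alpha\in S\}$ have disjoint closures.

\begin{theorem}\label{diagonal}
A supercompact image $X$ with a small diagonal is metrizable.
\end{theorem}

\begin{proof}
We first show that $Y=\cl f(Q)$ is metrizable for each countable $Q\subseteq Z$. If not, we can recursively choose maps $\varphi_\alpha\colon X\to[0,1]$ and points $a_\alpha,b_\alpha\in Y$, $\alpha<\w_1$, such that $\varphi_\alpha(a_\alpha)=0$, $\varphi_\alpha(b_\alpha)=1$ and $\varphi_\xi(a_\alpha)=\varphi_\xi(b_\alpha)$ for $\xi<\alpha$. Then for $\xi<\alpha$ there is $q\in Q$ with
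\begin{equation}\label{far}
|\varphi_\xi(f(q))-\varphi_\alpha(f(q))|>1/3.
\end{equation}

For each $\alpha$ cover $Q$ by convex sets $K^i_\alpha$, $i<k$, such that $K^i_\alpha$ contains a point $q_i\in Q$ and $\varphi_\alpha(f(K^i_\alpha))$ lies in a rational interval $J_i$ of length at most $1/6$. On an uncountable set $S$ of indices, $k$, $q_i$ and $J_i$ do not depend on $\alpha$. For each pair $(i,j)$ with $J_i\cap J_j=\emptyset$ and each $\alpha\in S$ define
$$x^{ij}_\alpha=p(q_j,K^i_\alpha),\qquad y^{ij}_\alpha=p(x^{ij}_\alpha,K^j_\alpha).$$
These two points have different images in $X$. Using the small diagonal and then (C2), shrink $S$ finitely many times so that for each such pair one convex set $L^{ij}$ contains all the points $x^{ij}_\alpha$ and none of the points $y^{ij}_\alpha$, $\alpha\in S$.

Take $\xi<\alpha$ in $S$ and $q$ as in \eqref{far}, say $q\in K^i_\xi\cap K^j_\alpha$. Then $J_i\cap J_j=\emptyset$. The set $K^j_\alpha$ contains $q_j$ and meets $K^i_\xi$, so it contains $x^{ij}_\xi$. Hence $L^{ij}$ meets $K^j_\alpha$. Since $L^{ij}$ contains $x^{ij}_\alpha$, it contains $y^{ij}_\alpha$, a contradiction.

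The rest is known. The space $X$ is countably tight \cite{JS}. So the closure of any set of size $\w_1$ is a union of $\w_1$ metrizable compacta, and has weight at most $\w_1$. A compactum of weight at most $\w_1$ with a small diagonal is metrizable \cite{Husek}. Thus all subspaces of $X$ of size at most $\w_1$ are second countable, and then so is $X$ \cite{HJ}.
\end{proof}

\begin{theorem}\label{measure}
If a supercompact image $X$ carries a Radon probability measure $\mu$ with non-separable $L_2(\mu)$, then $X$ maps onto $[0,1]^{\w_1}$.
\end{theorem}

\begin{proof}
Lift $\mu$ to a Radon probability measure $\nu$ on $Z$. We choose convex sets $C_\alpha,V_\alpha$, $\alpha<\w_1$, by recursion. Let $E_\alpha$ be the conditional expectation with respect to the $\sigma$-algebra generated by the earlier sets. Its range $H_\alpha\subseteq L_2(\nu)$ is separable, so there is $\varphi\in C(X)$ such that $\psi=\varphi\circ f\notin H_\alpha$.

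There are rationals $r<s$ with $\langle E_\alpha1_{\{\psi\le r\}},E_\alpha1_{\{\psi\ge s\}}\rangle>0$. Indeed, otherwise each set $\{\psi\le r\}$ would coincide almost everywhere with $\{E_\alpha1_{\{\psi\le r\}}>0\}$, giving $\psi\in H_\alpha$. Cover $\{\psi\le r\}$ and $\{\psi\ge s\}$ by finitely many convex sets on which $\psi<\frac{r+s}2$ and $\psi>\frac{r+s}2$, respectively. Among them we find $C_\alpha,V_\alpha$ with $f(C_\alpha)\cap f(V_\alpha)=\emptyset$ such that $u_\alpha=E_\alpha1_{C_\alpha}$ and $v_\alpha=E_\alpha1_{V_\alpha}$ have a positive inner product.

For limit $\alpha$ the union $\bigcup_{\gamma<\alpha}H_\gamma$ is dense in $H_\alpha$. The Pressing Down Lemma therefore gives $\e>0$, $\gamma<\w_1$, $u,v\in H_\gamma$ and an uncountable $S\subseteq\w_1\setminus\gamma$ such that for $\alpha\in S$
$$\|u_\alpha-u\|,\ \|v_\alpha-v\|<\e,\qquad \langle u_\alpha,u_\alpha\rangle,\ \langle u_\alpha,v_\alpha\rangle,\ \langle v_\alpha,v_\alpha\rangle>2\e.$$
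For $\alpha<\beta$ in $S$ we get
$$\nu(C_\alpha\cap V_\beta)=\langle1_{C_\alpha},v_\beta\rangle\ge\langle1_{C_\alpha},v\rangle-\e=\langle u_\alpha,v\rangle-\e\ge\langle u_\alpha,v_\alpha\rangle-2\e>0.$$
In the same way, each of $C_\alpha,V_\alpha$ meets each of $C_\beta,V_\beta$. By (C1), every choice of one set from each pair has a common point. So the closed set $\bigcap_{\alpha\in S}(f(C_\alpha)\cup f(V_\alpha))$ maps onto $2^S$, and hence onto $[0,1]^{\w_1}$. The Tietze theorem extends this map to $X$.
\end{proof}

\section{Constructing products in separable supercompact images}\label{products}

Let $X$ be a separable supercompact image. In this section and the next we fix a countable set $Q\subseteq Z$ which has dense image in $X$ and is closed under the operation $(x,y,z)\mapsto p(z,I(x,y))$. Give $Q$ the discrete topology and extend $f|Q$ to a surjection $h\colon\beta Q\to X$. For a convex set $K$, let $K^*$ be the clopen set of all ultrafilters containing $K\cap Q$. Then:
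\begin{itemize}
\item[(S1)] $h(K^*)\subseteq f(K)$ and $(K\cap L)^*=K^*\cap L^*$;
\item[(S2)] if $F\subseteq X$ is closed and $U$ is a neighborhood of $F$, then $h^{-1}(F)$ is covered by finitely many sets $K^*$ with $f(K)\subseteq U$;
\item[(S3)] the sets $K^*$ form a binary family.
\end{itemize}
For (S2), apply (C2) to a small closed neighborhood of $F$. For (S3), let $K_1^*,\dots,K_n^*$ be linked, $n\ge3$. By induction there are $x,y,z\in Q$ lying in all the sets $K_i$ except possibly $K_1$, $K_2$, $K_3$, respectively. Each $K_i$ contains two of these three points, and so it contains $p(z,I(x,y))\in Q$.

\begin{theorem}\label{cube}
If a separable supercompact image $X$ is not countably tight, then for every $n\in\w$ some closed subspace of $X$ maps onto $(\w_1+1)^n$.
\end{theorem}

\begin{proof}
Take a free sequence $(x_\alpha)_{\alpha<\w_1}$ in $X$ and put
$$L_\alpha=\cl\{x_\xi:\xi<\alpha\},\qquad T_\alpha=\cl\{x_\xi:\xi\ge\alpha\},\qquad L=\bigcup_{\alpha<\w_1}L_\alpha.$$
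Call a closed set $F\subseteq\beta Q$ \emph{large} if $h(F)$ meets $L\cap T_\alpha$ for every $\alpha$. The set $\beta Q$ is large. Each countable subset of $L$ lies in some compact $L_\gamma$, so the intersection of a decreasing sequence of large sets is large. If $F$ is large and finitely many sets $V^*$ cover some $h^{-1}(T_\alpha)$, then one of the sets $F\cap V^*$ is large.

By (S2) we can therefore choose convex sets $V_\alpha$ recursively so that $f(V_\alpha)\cap L_\alpha=\emptyset$ and each $F_\alpha=\bigcap_{\xi<\alpha}V_\xi^*$ is large. Pick $u_\alpha\in F_\alpha$ and $\gamma_\alpha\ge\alpha$ with $h(u_\alpha)\in L_{\gamma_\alpha}$. Choose a convex set $C_\alpha$ with $u_\alpha\in C_\alpha^*$ and $f(C_\alpha)\cap f(V_{\gamma_\alpha})=\emptyset$. Pass to an uncountable set of indices on which $\alpha<\beta$ implies $\gamma_\alpha<\beta$, and rename the pairs $(C_\alpha,V_{\gamma_\alpha})$. We obtain pairs $(C_\alpha,V_\alpha)_{\alpha<\w_1}$ such that
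\begin{equation}\label{walls}
f(C_\alpha)\cap f(V_\alpha)=\emptyset,\qquad V_\alpha\cap C_\beta\cap Q\ne\emptyset\ \text{ for }\alpha<\beta.
\end{equation}
Thinning out again, we may assume that all $C_\alpha$ have a common point and all $V_\alpha$ have a common point.

For any uncountable $S,S'\subseteq\w_1$ there is $q\in Q$ such that both $\{\alpha\in S:q\in V_\alpha\}$ and $\{\beta\in S':q\in C_\beta\}$ are uncountable. To see this, take $\alpha<\beta$ from $S$ and $S'$, respectively, above all countable sets of these two forms, and apply \eqref{walls}. Start with $S_1=\dots=S_n=\w_1$ and use this observation once for each ordered pair $i\ne j$. We get uncountable sets $S_1,\dots,S_n$ such that $V_\alpha$ meets $C_\beta$ whenever $\alpha\in S_i$, $\beta\in S_j$ and $i\ne j$.

Let $E$ be the intersection of the closed sets $f(C_\alpha)\cup f(V_\alpha)$ over $\alpha\in S_1\cup\dots\cup S_n$. Recording which sets $f(V_\alpha)$ contain a point defines a map $E\to2^{S_1}\times\dots\times2^{S_n}$. For any initial segments $A_i$ of $S_i$, the family
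$$\bigcup_{i\le n}\big(\{V_\alpha:\alpha\in A_i\}\cup\{C_\alpha:\alpha\in S_i\setminus A_i\}\big)$$
is linked. By (C1) the image of $E$ contains every $n$-tuple of initial segments. These tuples form a closed copy of $(\w_1+1)^n$, and its preimage is the required subspace.
\end{proof}

Hereditary normality passes to closed subspaces and to continuous images of compacta, and $(\w_1+1)^2$ is not hereditarily normal. With Theorem~\ref{frechet} this gives:

\begin{corollary}
Every separable hereditarily normal supercompact image is bisequential.\qed
\end{corollary}

Let $\HH$ be the class of compact spaces all of whose closed subspaces are supercompact images. It contains the hereditarily supercompact spaces and is closed under taking closed subspaces and continuous images. Let $A(\w_1)$ be the one-point compactification of the discrete space $\w_1$.

\begin{theorem}\label{bad}
The space $A(\w_1)\times A(\w_1)\times(\w+1)$ does not belong to $\HH$.
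\end{theorem}

\begin{proof}
By Todor\v cevi\'c's theorem \cite{Tod} there is a coloring $c\colon[\w_1]^2\to\w$ taking all values on $[S]^2$ for every uncountable $S$. Delete from the product each isolated point $(\alpha,\beta,n)$, unless $\alpha<\beta$ and $c\{\alpha,\beta\}=n$. Suppose that the remaining closed subspace $X$ is a supercompact image.

By (C2), the preimage of a clopen subset of $X$ is a finite union of convex sets. Write the preimage of the set of points with first coordinate $\alpha$ as $\bigcup_{i<k}R^i_\alpha$. Write the preimage of the set of points with second coordinate $\alpha$ as $\bigcup_{j<k}K^j_\alpha$. We may assume that $k$ is the same for all $\alpha$ in an uncountable set $S$. For $n\le k^2$, write the preimage of the set of points with third coordinate $n$ as the union of a finite family $\mathcal L_n$ of convex sets. Shrink $S$ so that, for all $i,j<k$ and all members $L$ of these families, the statements $L\cap R^i_\alpha\ne\emptyset$ and $L\cap K^j_\alpha\ne\emptyset$ do not depend on $\alpha\in S$.

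For each $n\le k^2$ choose $\alpha_n<\beta_n$ in $S$ with $c\{\alpha_n,\beta_n\}=n$, and a point $z_n\in Z$ over $(\alpha_n,\beta_n,n)$. There are $m\ne n$ and $i,j<k$ such that $z_m\in R^i_{\alpha_m}\cap K^j_{\beta_m}$ and $z_n\in R^i_{\alpha_n}\cap K^j_{\beta_n}$. Take $L\in\mathcal L_n$ containing $z_n$. The sets $R^i_{\alpha_m}$, $K^j_{\beta_m}$ and $L$ are linked. A common point of them is mapped to $(\alpha_m,\beta_m,n)$, which was deleted.
\end{proof}

\begin{corollary}\label{ctight}
Every separable space in $\HH$ is countably tight.
\end{corollary}

\begin{proof}
The space $\w_1+1$ maps onto $A(\w_1)$ and contains $\w+1$. So $(\w_1+1)^3\notin\HH$ by Theorem~\ref{bad}, and Theorem~\ref{cube} applies.
\end{proof}

\section{The hereditary Lindel\"of property of separable spaces}

In this section $X$ is a separable space in $\HH$, and we keep the notation $Q$, $h$, $K^*$ of Section~\ref{products}.

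\begin{lemma}\label{gdelta}
Let $\V_n$, $n\in\w$, be finite families of convex sets and $F=\bigcap_{n\in\w}\bigcup_{V\in\V_n}V^*$. Then $h(F)$ is separable. In particular, every closed $G_\delta$-subset of $X$ is separable.
\end{lemma}

\begin{proof}
By (S1) we may assume that the sets $F_n=\bigcup_{V\in\V_n}V^*$ decrease and that all the sets $V^*$ are non-empty. Let $Q=\{q_i:i\in\w\}$ and $H=h(F)=\bigcap_nh(F_n)$. Apply Lemma~\ref{near} to the binary family in (S3), and put
$$G_n=\{h(p(q_i,V^*)):i\le n,\ V\in\V_n\},\qquad G=\bigcup_{n\in\w}G_n.$$
Since $G_n\subseteq h(F_n)$, every neighborhood of $H$ contains all but finitely many points of $G$.

We claim that $H\subseteq\cl G$. Let $u\in F$ and let $U$ be a neighborhood of $h(u)$. By (S2) there is a convex set $C$ with $u\in C^*$ and $f(C)\subseteq U$. Take $q_i\in C$ and $V\in\V_i$ with $u\in V^*$. Then $p(q_i,V^*)\in C^*$, so $U$ meets $G_i$.

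The compact set $Y=\cl(G\setminus H)$ is a supercompact image, and $Y\setminus H=G\setminus H$ is a countable dense open subset of it. By Theorem~\ref{bell}, $Y\cap H$ is separable. Hence $H=(Y\cap H)\cup\cl(G\cap H)$ is separable.

By (S2), the preimage under $h$ of a closed $G_\delta$-set has the form of $F$. This gives the last assertion.
\end{proof}

\begin{theorem}\label{HL}
If a separable space $X\in\HH$ is hereditarily normal, then it is hereditarily Lindel\"of.
\end{theorem}

\begin{proof}
Assume that $X$ is not hereditarily Lindel\"of. We shall build a grid of points indexed by two uncountable sets, and use it to refute hereditary normality.

\smallskip
\emph{Step 1: a minimal sequence.}
For a family of convex sets $V^j_\alpha$, $\alpha<\w_1$, $j<k$, put
$$W_\alpha=\bigcup_{j<k}f(V^j_\alpha),\qquad F_\alpha=\bigcap_{\xi<\alpha}\bigcup_{j<k}(V^j_\xi)^*.$$
Call the family a \emph{$k$-sequence} if $h(F_\alpha)\not\subseteq W_\alpha$ for every $\alpha<\w_1$. There is no $0$-sequence.

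By assumption, $X$ contains points $x_\alpha$, $\alpha<\w_1$, with $x_\alpha\notin T_\alpha=\cl\{x_\beta:\beta>\alpha\}$. Cover $h^{-1}(T_\alpha)$ by finitely many sets $V^*$ with $x_\alpha\notin f(V)$. Keeping uncountably many $\alpha$ for which the same number of sets was used, we get a $k$-sequence for some $k$. Fix a $k$-sequence with $k$ as small as possible.

\smallskip
\emph{Step 2: the sets $C_\beta$.}
By Lemma~\ref{gdelta}, each $F_\delta$ has a countable subset $\U_\delta$ such that $h(\U_\delta)$ is dense in $h(F_\delta)$. Let $\Lambda$ be the set of countable limit ordinals. For $\beta\in\Lambda$ choose a point of $h(F_\beta)\setminus W_\beta$ and a closed neighborhood $N$ of it missing $W_\beta$. Then $N$ meets $h(\U_\delta)$ for every $\delta<\beta$. Cover $h^{-1}(N)$ by finitely many sets $C^*$ with $f(C)\cap W_\beta=\emptyset$. One of these convex sets, which we call $C_\beta$, satisfies
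\begin{equation}\label{cofinal}
f(C_\beta)\cap W_\beta=\emptyset,\qquad C_\beta^*\cap\U_\delta\ne\emptyset\ \text{ for cofinally many }\delta<\beta.
\end{equation}
By compactness we can also fix $w_\beta\in C_\beta^*\cap F_\beta$.

For $\alpha\in\Lambda$ write $K^j_\alpha=V^j_\alpha$ if $j<k$, and $K^k_\alpha=C_\alpha$. Call a subset of $\Lambda$ \emph{basic} if it is $\Lambda$ or a finite intersection of sets of the form $\{\alpha\in\Lambda:q\in K^j_\alpha\}$, where $q\in Q$ and $j\le k$. There are only countably many basic sets.

\smallskip
\emph{Step 3: the use of minimality.}
We claim that for every stationary $S\subseteq\Lambda$ there are a stationary $S'\subseteq S$ and $u\in\beta Q$ with the following property:
\begin{itemize}
\item[$(*)$] if a basic set $O$ meets $S'$ and $j\le k$, then $u\in(K^j_\alpha)^*$ for some $\alpha\in O\cap S$.
\end{itemize}

Suppose not. Fix $\gamma<\w_1$. By \eqref{cofinal}, the Pressing Down Lemma and the countability of the sets $\U_\delta$, there are $u_\gamma\in F_\gamma$ and a stationary set $S^\gamma\subseteq S\setminus\gamma$ such that $u_\gamma\in C_\beta^*$ for all $\beta\in S^\gamma$. Since $(*)$ fails for $S^\gamma$ and $u_\gamma$, there are a basic set $O_\gamma$, an ordinal $\beta_\gamma\in O_\gamma\cap S^\gamma$ and $j_\gamma\le k$ such that
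$$u_\gamma\notin(K^{j_\gamma}_\alpha)^*\quad\text{for all }\alpha\in O_\gamma\cap S.$$
Taking $\alpha=\beta_\gamma$ shows that $j_\gamma<k$.

Choose an uncountable $\Gamma\subseteq\w_1$ on which $O_\gamma=O$ and $j_\gamma=j$ are constant, and such that $\beta_\gamma<\gamma'$ for $\gamma<\gamma'$ in $\Gamma$. For such $\gamma<\gamma'$ we have $u_{\gamma'}\in F_{\gamma'}$ and $\beta_\gamma\in O\cap S$. Hence $u_{\gamma'}\in(V^i_{\beta_\gamma})^*$ for some $i\ne j$. Moreover, $h(u_{\gamma'})$ lies in $f(C_{\beta_{\gamma'}})$ and so outside $W_{\beta_{\gamma'}}$. Thus the sets $V^i_{\beta_\gamma}$, $\gamma\in\Gamma$, $i\ne j$, form a $(k-1)$-sequence. This contradicts the choice of $k$.

\smallskip
\emph{Step 4: two crossing subfamilies.}
We claim that there are uncountable $O,O'\subseteq\Lambda$ such that
\begin{equation}\label{cross}
K^i_\alpha\cap K^j_\beta\ne\emptyset\quad\text{for all }\alpha\in O,\ \beta\in O',\ i,j\le k.
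\end{equation}
Remove from $\Lambda$ all non-stationary basic sets, and call the remaining stationary set $S_0$. Put $M=(k+1)^2$. Step 3 gives stationary sets $S_0\supseteq S_1\supseteq\dots\supseteq S_M$ and points $u_0,\dots,u_{M-1}\in\beta Q$ such that $(*)$ holds for $S=S_m$, $S'=S_{m+1}$ and $u=u_m$.

Enumerate the pairs $(i,j)$ as $(i_m,j_m)$, $m<M$. Start with $O=O'=\Lambda$ and treat $m=M-1,\dots,0$ in this decreasing order. At stage $m$, the basic sets $O$ and $O'$ both meet $S_{m+1}$. By $(*)$ there are $\alpha\in O\cap S_m$ and $\beta\in O'\cap S_m$ with $u_m\in(K^{i_m}_\alpha)^*\cap(K^{j_m}_\beta)^*$. Pick $q\in Q\cap K^{i_m}_\alpha\cap K^{j_m}_\beta$, and replace $O$ and $O'$ by
$$\{\xi\in O:q\in K^{i_m}_\xi\}\quad\text{and}\quad\{\xi\in O':q\in K^{j_m}_\xi\}.$$
The new sets are basic, meet $S_m$ and satisfy \eqref{cross} for $(i_m,j_m)$. The final sets meet $S_0$, so they are stationary. This proves the claim.

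\smallskip
\emph{Step 5: failure of hereditary normality.}
For $\alpha\in O$ and $\beta\in O'$ the family
$$\{K^j_\xi:\xi\in O,\ w_\alpha\in(K^j_\xi)^*\}\cup\{K^j_\xi:\xi\in O',\ w_\beta\in(K^j_\xi)^*\}$$
is linked by \eqref{cross}. Let $x(\alpha,\beta)\in X$ be the image of a common point. Then $x(\alpha,\beta)\in f(C_\alpha)\cap f(C_\beta)$. Also, $x(\alpha,\beta)\in W_\xi$ for all $\xi\in O\cap\alpha$ and all $\xi\in O'\cap\beta$.

We finish with Kat\v etov's argument for products \cite{Kat}. Fix $\beta_0<\beta_1<\dots$ in $O'$ and put
$$P=\bigcap_{\xi\in O}W_\xi,\qquad R=\bigcap_{m\in\w}W_{\beta_m}.$$
As $P$ and $R$ are closed, hereditary normality gives an open set $U\supseteq P\setminus R$ whose closure misses $R\setminus P$. For each $m$ we have $P\cap f(C_{\beta_m})\subseteq P\setminus R\subseteq U$. By compactness there is $\gamma_m<\w_1$ such that
$$f(C_{\beta_m})\cap\bigcap_{\xi\in O\cap\gamma_m}W_\xi\subseteq U.$$
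Choose $\alpha\in O$ above all $\gamma_m$. Then $x(\alpha,\beta_m)\in U$ for every $m$. A cluster point of this sequence lies in $R$ and in $f(C_\alpha)$, and the latter set misses $P$. So $\cl U$ meets $R\setminus P$, a contradiction.
\end{proof}

\section{Main Result}

For hereditarily supercompact spaces, the preceding sections yield the following theorem of ZFC.

\begin{theorem}\label{main}
Let $X$ be a separable hereditarily supercompact space or, more generally, a separable space in $\HH$. Then:
\begin{enumerate}
\item $X$ is bisequential, and hence Fr\'echet--Urysohn;
\item every non-empty closed subspace of $X$ has a point of countable character in that subspace;
\item every closed $G_\delta$-subset of $X$ is separable;
\item if $X$ is scattered, then it is countable;
\item if $X$ is hereditarily normal, then it is perfectly normal and hereditarily separable.
\end{enumerate}
\end{theorem}

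\begin{proof}
By Corollary~\ref{ctight}, $X$ is countably tight, so (1) and (2) follow from Theorems~\ref{frechet} and \ref{points}. Statement (3) is in Lemma~\ref{gdelta}, and (4) follows from Corollary~\ref{scat}.

If $X$ is hereditarily normal, then it is hereditarily Lindel\"of by Theorem~\ref{HL}, and thus perfectly normal. By (3), all closed subspaces of $X$ are separable. In a countably tight space, a subspace with separable closure is separable. This proves (5).
\end{proof}

Applying (5) to closures of separable subspaces, we get:

\begin{corollary}
Every separable subspace of a hereditarily normal, hereditarily supercompact space is hereditarily separable and hereditarily Lindel\"of.\qed
\end{corollary}

\begin{remark}
Supercompactness alone does not suffice for (1)--(3). The separable supercompact space $2^{\w_1}$ fails (1) and (2). In the square of the double arrow space, the pairs lying over the diagonal of $[0,1]^2$ form a closed $G_\delta$-set with uncountably many isolated points, so (3) fails there.
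\end{remark}

A positive answer to the following question would complete the solution of \cite[Problem 2.5]{BKT}. Under MA$+\neg$CH the answer is positive by \cite[Corollary 2.8]{BKT}.

\begin{problem}\label{open}
Is it a theorem of ZFC that every separable hereditarily supercompact space is hereditarily normal?
\end{problem}

\end{document}
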